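# Planar reduction and stable canard cascades in large heterogeneous networks of slow-fast lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasers with unequal thresholds and a common optoelectronic feedback spike together like a system of few dimensions. This has been explained to lowest order in the disorder, or by formal arguments supported by simulation. Here we prove a reduction that holds for disorder of order one and for all times. When the feedback filter is slow and the network is large, the spiking mean field obeys an explicit planar differential equation. Its variables are the filter output and an ignition front that sweeps through the distribution of thresholds. Under two conditions on this distribution, the network has an attracting canard cycle whose basin and contraction rate are uniform in the number of lasers. Weak disorder shortens the period at first order, an effect that the "average laser" misses.

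---

Units coupled through a common field often move far more simply than their number suggests. Exact explanations exist for phase oscillators, quadratic integrate-and-fire neurons and some related models [1–4], and they rest on special algebraic structure. Much less is known for spiking units with several time scales. A controlled example is the array of 451 semiconductor lasers of Dolcemascolo *et al.* [5], in which each node is a slow-fast spiking laser [6]. These authors attributed the low-dimensional mean field to the critical manifold and computed its stability at zeroth order in the disorder. They argued that a weakly disordered network follows one average laser over finite times, and that the mean field obeys no ordinary differential equation.

Later studies found that the lasers switch on one at a time [7] and examined the role of noise [7,8]. The closest work to ours is that of Balzer *et al.* [9]. They named this regime canard cascading, explained it by heteroclinic connections between saddle slow manifolds, and gave entry-exit conditions for the jumps. Their evidence that the cycle exists and attracts is numerical. Rigorous entry-exit theory for several fast variables [10] works in fixed dimension and away from folds. Here we prove existence and stability of the cascade uniformly in the network size, and we identify the equation that the mean field obeys in the limit.

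We use the model of [5],

$$
\dot x_i=x_i(y_i-1),\qquad \dot y_i=\gamma(\delta_i-y_i+u-x_iy_i),\qquad \dot v=-\epsilon u, \tag{1}
$$

where

$$
u=v+F(X),\qquad X=\frac1N\sum_{i=1}^N x_i,\qquad F(X)=kA\ln(1+\alpha X).
$$

The variables $x_i$ and $y_i$ are the intensity and carrier density of laser $i$, and $v=kw$ is the filter variable. We write $a_i=\delta_i-1$ and $\tau=\epsilon t$, and we assume $kA\alpha>1$. The carrier rate $\gamma>0$ is arbitrary, so the weakly damped case $\gamma\ll1$ is included.

For $N=1$, the ON branch $v=x-a-F(x)$ of the critical manifold folds where $F'(x)=1$. We set

$$
X_f=kA-1/\alpha,\qquad D=F(X_f)-X_f>0 .
$$

For $N>1$, there is one branch $S_I$ for each set $I$ of ON lasers. The linear theory requires no expansion in the disorder.

**Proposition 1.** *Let $N$ be arbitrary and $a_i\in[a_-,a_+]\subset(0,\infty)$.*

*(a) Let $\Delta$ be the mean of the $\delta_i$ and $\beta=\epsilon a_+/[\gamma a_-(1+a_+)]$. The stationary state $x_i=a_i$, $y_i=1$ is stable if $\Delta>1+X_f+kA\beta$. It is unstable if $\Delta<1+X_f$, provided that $kA\alpha\beta+\gamma(1+a_+)^2/a_-\le1$.*

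*(b) At a point of $S_I$ with $x_i>0$ for $i\in I$, the number of unstable fast eigenvalues is the number of OFF lasers with $a_i+u>0$, plus one if $F'(X)|I|/N>1$. No branch has a Hopf point.*

Thus the mean pump fixes the upper bifurcation to within $O(\epsilon/\gamma)$, whatever the shape of the distribution.

Below this bifurcation, stability alone does not select the branch that is followed, because an OFF laser remembers how deeply it was extinguished. Suppose that all lasers go out at $\tau=0$, with $v=v_f$. Laser $i$ has then accumulated the gain $\int_0^\tau(a_i+u)=a_i\tau-v(\tau)+v_f$, and it relights when this returns to zero. This is the jump condition of [9], integrated by means of $dv/d\tau=-u$. The memory of the whole network is therefore a single number, the front $m=(v-v_f)/\tau$. The ON lasers are those with $a_i>m$.

To close the equations, let $\mu$ be a probability distribution with bounded density $n$. Let $0<a_-<a_+$ be the ends of its support, and assume that its mean satisfies $\bar a<X_f$. Define

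$$
\rho(m)=\mu(a>m),\qquad G(u,m)=\int_{a>m}(a+u)\,d\mu,\qquad \Phi(u)=\int(a+u)_+\,d\mu .
$$

The branch with all lasers ON folds at $u_f=X_f-\bar a>0$, $v_f=-\bar a-D$. Let $U(v,m)$ be the root of

$$
u=v+F(G(u,m))\quad\text{with loop gain}\quad g=\rho(m)F'(G(u,m))<1. \tag{2}
$$

There is at most one such root, since $u-F(G(u,m))$ is convex in $u$. The reduced system is

$$
\boxed{\ \frac{dv}{d\tau}=-U(v,m),\qquad \frac{dm}{d\tau}=-\frac{m\,[m+U(v,m)]}{v-v_f}\ } \tag{3}
$$

We follow its solution with $m=(v-v_f)/\tau$, which begins as $v=v_fe^{-\tau}$. We denote it by $(v^0,m)$, with $u^0=U(v^0,m)$ and $X^0=G(u^0,m)$. We assume:

- **(H1)** The collapse at the fold is total: $u-F(\Phi(u))>v_f$ for $-a_+\le u\le-a_-$.
- **(H2)** The cascade finishes: the solution reaches $m=a_-$ while keeping $g<1$.

The orbit then has three phases. The network is dark until $m=a_+$, at time $\tau_1$. The cascade lasts until $m=a_-$, at time $\tau_2$. All lasers then stay ON until $v^0$ returns to $v_f$, at time $T$.

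Both hypotheses can be checked by hand.

- If $\mu$ is symmetric and $kA\alpha\le2$, then (H1) is equivalent to $a_+-\bar a<D$.
- (H2) holds if $a_-\tau_1>D$, where $|v_f|(1-e^{-\tau_1})=a_+\tau_1$.
- (H2) also holds if $\operatorname{ess\,inf}_{(a_-,a_+)}4a^2n(a)>D$.

For example, Fig. 2 of [9] uses $kA=1$, $\alpha=2$ and $\delta_i$ evenly spread over $[1.2,1.505]$. There $D=\ln2-\tfrac12\approx0.193$, $\bar a=0.3525<X_f=0.5$, $a_+-\bar a=0.1525$ and $4a_-^2n\approx0.525$. Both hypotheses hold, although the $a_i$ vary by a factor of 2.5.

A finite network with $a_i\in[a_-,a_+]$ is compared with $\mu$ through

$$
d=\sup_m\big|N^{-1}\#\{i:a_i>m\}-\rho(m)\big| .
$$

For independent samples from $\mu$, $d\to0$ almost surely as $N\to\infty$. Fix $\tau_*\in(\tau_2,T)$. Let $B_r$ be the set of states with $v=v^0(\tau_*)$ and, for every $i$,

$$
|\ln x_i-\ln(a_i+u^0(\tau_*))|\le r,\qquad |y_i-1|\le r .
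$$

**Theorem.** *Assume (H1) and (H2). There are $\epsilon_0,d_0,r_0,c>0$, independent of $N$, such that the following holds for every network with $\epsilon\le\epsilon_0$ and $d\le d_0$.*

*(a) The return map sends $B_{r_0}$ into itself. Its Lipschitz constant is at most $e^{-c/\epsilon}$ in the maximum norm of $(\ln x_i,y_i)$. Exactly one periodic orbit meets $B_{r_0}$, and it attracts all of $B_{r_0}$.*

*(b) As $\epsilon,d\to0$ at any relative rate, the period is $(T+o(1))/\epsilon$. With a suitable time origin, and uniformly on compact subsets of $0<\tau<T$,*

$$
v\to v^0,\qquad X\to X^0,\qquad -\epsilon\ln x_i-\tau\,(m-a_i)_+\to0 .
$$

*Moreover, $x_i-(a_i+u^0)\to0$ wherever $a_i-m$ has a positive lower bound. The same description holds on every return after the first, for every orbit starting in $B_{r_0}$.*

*(c) Let $v_0<v_f$, and suppose that (H2) also holds with $v_0$ in place of $v_f$ in (3) and in its initial condition. Let $C_0$ be arbitrary. For small $\epsilon$ and $d$, every state with $v=v_0$ and $|\ln x_i|,|y_i|\le C_0$ is attracted to this periodic orbit.*

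The cycle is a canard, because the lasers with $-u^0<a_i<m$ are above threshold and still dark. By Proposition 1, the branches that it follows can have a number of unstable directions proportional to $N$. The theorem does not assert a closed equation at fixed $\epsilon$, so it is consistent with the objection in [5]. In the slow limit, however, the distribution enters only as a coefficient of (3).

Equation (3) also shows what the average laser leaves out. Let $\mu$ be the law of $\bar a+zZ$, where $Z$ is bounded, centered and has a bounded density. Define its upper quantile $Q$ by $\mathbb P(Z>Q(\rho))=\rho$. Let $\tau_0>0$ solve $|v_f|(1-e^{-\tau_0})=\bar a\tau_0$, and put $b_0=\bar a+v_fe^{-\tau_0}>0$. Let $b(\rho)$ be the positive root of $b=b_0+F(\rho b)$.

**Proposition 2.** *For small $z>0$, (H1) and (H2) hold, and*

$$
T=T_0-z\,\frac{\tau_0\,b(1)}{b(1)-\bar a}\int_0^1Q(\rho)\,\frac{b'(\rho)}{b(\rho)^2}\,d\rho+O(z^2), \tag{4}
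$$

*where $T_0$ is the period of the singular cycle of the average laser. The integral is strictly positive for every such $Z$.*

Weak disorder therefore always speeds up the spiking, linearly in $z$. At fixed $\epsilon$ and $N$, permutation symmetry forbids a linear term for any hyperbolic synchronous cycle. Hence an expansion about identical lasers cannot produce (4).

In summary, we have replaced the zeroth-order, finite-time picture of [5] by a planar reduction valid for finite disorder and all times. For large $N$, it also proves the existence and stability of the cycle observed in [7,9]. The result has limits. The constants $\epsilon_0$ and $d_0$ are not explicit and depend on $\gamma$, and noise is absent. We do not treat partial collapses. Nor do we treat the narrow window near $\bar a=X_f$, where the chaotic mixed-mode trajectory of [5] was computed.

---

# Supplemental information

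## I. Model scaling

With $q_i=\ln x_i$, $p_i=y_i-1$ and $\xi_i=(q_i,p_i)$, system (1) becomes

$$
\dot q_i=p_i,\qquad \dot p_i=\gamma\,[a_i+u-x_i-(1+x_i)p_i],\qquad \dot v=-\epsilon u. \tag{S1}
$$

A prime on a function of time means $d/d\tau$. We use the maximum norm. The positive constants $C,c$ may change from line to line, and they never depend on $N$, $\epsilon$ or the particular $a_i$.

Under a constant drive $a_i+u=b>0$, a laser has the equilibrium $\xi_b=(\ln b,0)$ with the stable Jacobian

$$
A_b=\begin{pmatrix}0&1\\-\gamma b&-\gamma(1+b)\end{pmatrix}.
$$

The linear response of its intensity to the drive has kernel $h_b(t)=b\,(1,0)e^{A_bt}(0,\gamma)^{\mathsf T}$, with Laplace transform

$$
H_b(\lambda)=\frac{\gamma b}{\lambda^2+\gamma(1+b)\lambda+\gamma b}.
$$

We will use the identity

$$
\operatorname{Im}H_b=-|H_b|^2\,\frac{2\operatorname{Re}\lambda+\gamma(1+b)}{\gamma b}\,\operatorname{Im}\lambda . \tag{S2}
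$$

For $\operatorname{Re}\lambda\ge0$, the sign of $\operatorname{Im}H_b$ is thus independent of $b$. This is the negative-imaginary property of control theory [11].

## II. Theory

### A. Stability of the stationary state

Let $\langle\cdot\rangle$ denote the average over lasers. Put $H=\langle H_{a_i}\rangle$ and $g=F'(\Delta-1)$. The eigenvalues with $\operatorname{Re}\lambda\ge0$ are the roots of

$$
1+\epsilon/\lambda=gH(\lambda),
$$

and $\lambda=0$ is not an eigenvalue. There is no positive root if $g\le1$.

For a nonreal root, take imaginary parts and use (S2) together with $g^2\langle|H_{a_i}|^2\rangle\ge|gH|^2\ge1$. This gives $\epsilon/|\lambda|^2\ge(1+a_+)/(ga_+)$, that is,

$$
|\lambda|^2\le g\beta\gamma a_- .
$$

Hence $\operatorname{Re}(1/H_{a_i})\ge1-g\beta$. If $g(1+\beta)<1$, it follows that $|gH|\le g/(1-g\beta)<1$, a contradiction. The condition $g(1+\beta)<1$ is the same as $\Delta>1+X_f+kA\beta$.

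Now let $g>1$, and assume the proviso of Proposition 1(a). A root $\lambda=i\omega$ would satisfy $\omega^2\le\gamma a_--\gamma^2(1+a_+)^2$. Direct substitution then gives $\operatorname{Re}H_{a_i}\ge1$ for all $i$, which contradicts $\operatorname{Re}gH=1$. So no eigenvalue crosses the imaginary axis as $\epsilon$ decreases. For very small $\epsilon$ there is a positive root, close to that of $gH=1$. The state is therefore unstable.

### B. Stability of the critical manifold

As in [5], each OFF laser contributes the eigenvalues $a_i+u$ and $-\gamma$. The other eigenvalues with $\operatorname{Re}\lambda\ge0$ solve

$$
1=\frac{F'(X)}N\sum_{i\in I}H_{x_i}(\lambda).
$$

By (S2) they are real. On $[0,\infty)$ the right side decreases from $F'(X)|I|/N$ to zero, with negative derivative if $I\ne\emptyset$. This completes the proof of Proposition 1.

### C. The reduced orbit

The function $U$ is locally Lipschitz on its open domain, because $n$ is bounded and $1-g>0$. Condition (H1) at $u=-a_+$ gives $a_+<|v_f|$. In this subsection we omit the superscript $0$.

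**Lemma 1.** *Under (H1) and (H2), $v$ first returns to $v_f$ at a finite time $T$. On $(0,T)$ we have $g<1$ and $m+u>0$, and $m$ is strictly decreasing.*

*Proof.* We have $m'=-(m+u)/\tau$. In the dark phase, $m=|v_f|(1-e^{-\tau})/\tau>-u$.

During the cascade, as long as $m+u>0$, differentiating (2) gives almost everywhere

$$
(1-g)\,u'=-u+F'(X)\,n(m)\,(m+u)^2/\tau . \tag{S3}
$$

Just before a first zero of $m+u$, this would give $u'\ge a_-/2$, while $m'\to0$. Then $m+u$ would be increasing there, which is impossible.

After $\tau_2$ we have $G=\bar a+u$, and $u>u_f>0$ as long as $v>v_f$. So $v$ reaches $v_f$ in finite time. ∎

*Criterion for (H1).* If $\mu$ is symmetric, convexity gives $\Phi(u)\le(u+a_+)/2$ on $[-a_+,-a_-]$. If also $F'(0)\le2$, then $u-F(\Phi(u))\ge-a_+$, with equality at $u=-a_+$. Thus (H1) is equivalent to $-a_+>v_f$.

*Criteria for (H2).* While the solution exists and $m\ge a_-$, the argument above gives $m+u>0$. We also have $v_f\le v<0$, $\tau\le|v_f|/a_-$ and $0\le X\le a_++F(X)$. All variables are therefore bounded, and it suffices to keep $g$ away from 1.

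Let $\bar a_m\ge\bar a$ be the mean of $a$ over $a>m$, so that $X=\rho\,(\bar a_m+u)$. Concavity gives $F(X)\ge XF'(X)$, and hence

$$
m\tau-D=\bar a+v\le\bar a_m+v=\frac X\rho-F(X)\le(1-g)\frac X\rho\le C(1-g). \tag{S4}
$$

If $a_-\tau_1>D$, this bounds $1-g$ from below.

Suppose instead that $\operatorname{ess\,inf}4a^2n>D$. When $1-g$ is small, (S3), (S4) and $F'\ge g$ give

$$
(1-g)\,u'\ge-u+(1+c)\frac{(m+u)^2}{4m}=\frac{(m-u)^2+c\,(m+u)^2}{4m},
$$

which has a positive lower bound. Moreover,

$$
g'=F'\rho'+\rho F''\,[\rho u'+(m+u)\rho'],
$$

where $0\le\rho'\le C$, $F''\le-c$ and $\rho\ge g/F'(0)$. Hence $g'<0$ whenever $1-g$ is small enough. Since $g(\tau_1)=0$, the gain stays away from 1.

For the initial value $v_0$ of part (c), the same criteria hold with $D$ replaced by $|v_0|-\bar a$ and $\tau_1$ computed from $v_0$.

### D. Bounds and memory

In Secs. D–G we take an arbitrary sequence of networks and of initial states in $B_r$, with $\epsilon,d,r\to0$. Terms $o(1)$ are uniform in $i$ and in time. We extend the reduced orbit periodically and start at $\tau_s=\tau_*-T<0$, so that the collapse occurs at $\tau=0$. We follow the solution up to time $T$, stopping earlier if $v$ reaches $v_f-1$. Section F shows that this does not happen.

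**Lemma 2.** *The quantities $x_i,p_i,u,v$ are uniformly bounded. Define*

$$
R_i=-\epsilon\,(q_i+x_i+p_i/\gamma),\qquad \psi_a=a\tau-v,\qquad \psi_a^*(\tau)=\max_{[\tau_s,\tau]}\psi_a .
$$

*Then $R_i=-\epsilon\ln x_i+O(\epsilon)$ and, up to errors $O(\epsilon|\ln\epsilon|)$,*

$$
R_i=\psi_{a_i}^*-\psi_{a_i},\qquad \int_{\tau_s}^\tau x_i=\psi^*_{a_i}(\tau)-\psi_{a_i}(\tau_s). \tag{S5}
$$

Formula (S5) is Skorokhod's reflection map [12]. A similar logarithmic scaling is used in adaptive dynamics [13].

*Proof.* From $\dot v\le-\epsilon v$ we get $v<0$. Since $u\ge v_f-1$, we have $\dot y_i>0$ at $y_i=-Y$ for a large constant $Y$, so $y_i\ge-Y$. The quantity $P_i=x_i+(y_i+Y)/\gamma\ge x_i$ satisfies

$$
\dot P_i=\delta_i+u-x_i-y_i\le C+F(X)-\min(1,\gamma)P_i .
$$

Average over $i$ and use the sublinearity of $F$. This bounds $\langle P_i\rangle$, hence $X$, and then each $P_i$.

It follows that $R_i\ge-C\epsilon$ and $x_i\le Ce^{-R_i/\epsilon}$. Also $R_i(\tau_s)=O(\epsilon)$. Equation (S1) gives the exact identity

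$$
R_i'=x_i-a_i-u=x_i-\psi_{a_i}' . \tag{S6}
$$

Integrating from any earlier time and using $x_i\ge0$ gives $R_i\ge\psi_{a_i}^*-\psi_{a_i}-C\epsilon$.

For the upper bound, integrate from the last time at which $R_i\le\epsilon|\ln\epsilon|$. After that time $x_i\le C\epsilon$. Finally, integrating (S6) from $\tau_s$ gives the second formula. ∎

### E. Response of the ON lasers

Fix an interval $[b_-,b_+]\subset(0,\infty)$.

**Lemma 3.** *Let $b(\tau)\in[b_-,b_+]$ be Lipschitz, and let $\mathcal K\subset\mathbb R^2$ be compact. Put $\phi=a_i+u-b(\epsilon t)$ and $\zeta=\xi_i-\xi_{b(\epsilon t)}$. If $\xi_i(t_0)\in\mathcal K$ and $|\phi|\le\eta$ on $[t_0,t]$, with $\eta$ and $\epsilon$ small, then*

$$
|\zeta(t)|\le C\big(\eta+\epsilon+e^{-c(t-t_0)}|\zeta(t_0)|\big), \tag{S7}
$$

*and, with $b=b(\epsilon t)$,*

$$
x_i(t)=b+\int_0^{t-t_0}h_b(s)\phi(t-s)\,ds+O\big(\eta^2+\epsilon+e^{-c(t-t_0)}|\zeta(t_0)|\big). \tag{S8}
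$$

*Proof.* For a constant drive $b$, the Toda energy [14] $p^2/(2\gamma)+e^q-bq$ is proper and has derivative $-(1+x)p^2$. By LaSalle's principle, $\xi_b$ attracts all of $\mathbb R^2$. It is also linearly stable.

By compactness, a fixed time then suffices to halve the distance to $\xi_b$, for all $b\in[b_-,b_+]$ and all starting points within a given distance of $\xi_b$. On such a time window, the true drive changes the solution by $O(\eta+\epsilon)$. Iterating over windows gives (S7).

Next, $\dot\zeta=A_{b(\epsilon t)}\zeta+(0,\gamma)^{\mathsf T}\phi+O(|\zeta|^2+\epsilon)$. Apply variation of constants with the matrix frozen at the final time. Freezing costs $O(\epsilon)$, since $e^{A_bs}$ decays exponentially. Inserting (S7) gives (S8). ∎

**Lemma 4.** *Fix $g_0<1$. Let $K=\int h_b\,d\nu(b)$, where $\nu$ is a positive measure on $[b_-,b_+]$ of mass at most $g_0$. There are $M,L$, independent of $\nu$, such that every bounded $\phi$ on $(-\infty,t]$ satisfies*

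$$
|\phi(t)|\le M\sup_{[t-L,t]}|\phi-K*\phi|+\tfrac14\sup_{(-\infty,t]}|\phi| . \tag{S9}
$$

*Proof.* Let $\operatorname{Re}\lambda\ge0$ and $\nu\ne0$. By (S2), the Laplace transform $\hat K(\lambda)$ is nonreal when $\lambda$ is nonreal. When $\lambda$ is real, $\hat K(\lambda)\le g_0$. Thus $\hat K\ne1$ on the closed right half-plane.

The Paley–Wiener theorem [15] states that a kernel $K\in L^1(0,\infty)$ with this property has a resolvent $\mathcal R\in L^1(0,\infty)$, satisfying $\mathcal R=K+K*\mathcal R$. Hence $\phi=f+\mathcal R*f$, with $f=\phi-K*\phi$.

The admissible $\nu$ form a weakly compact set. The map $\nu\mapsto K$ is continuous into $L^1$, and so is $K\mapsto\mathcal R$, by continuity of inversion in a Banach algebra. The resolvents therefore have bounded norms and uniformly small tails. Splitting $\mathcal R*f$ at a large lag $L$ proves (S9). ∎

### F. Convergence to the reduced orbit

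#### 1. Away from the fold

Write $b_i(\tau)=a_i+u^0(\tau)$. We consider two kinds of interval $J=[\tau_b,\tau_e]$.

- In the first kind, $\tau_b=\tau_s$ and $\tau_e<0$.
- In the second kind, $0<\tau_b<\tau_1$ and $\tau_e<T$. Here we assume that $v-v^0=o(1)$ on $[\tau_s,\tau_b]$ and that $u-u^0=o(1)$ at $\tau_b$.

**Lemma 5.** *On $J$, the differences $u-u^0$, $v-v^0$ and $X-X^0$ are $o(1)$. For each $\theta>0$, lasers with $a_i\ge m+\theta$ satisfy $\xi_i-\xi_{b_i}=o(1)$, and lasers with $a_i\le m-\theta$ satisfy $x_i=o(1)$.*

*Proof.* By Lemma 1, $b_-:=\min_J(m+u^0)>0$ and $g_0:=\max_Jg<1$. Let $\phi=u-u^0$ on $J$ and $\phi=0$ earlier. Then $\phi(\tau_b)=o(1)$.

Fix a large $\Lambda$ and then a small $\eta$. Suppose that $|\phi|$ first reaches the level $\eta e^{\Lambda(\tau-\tau_b)}$ at a time $\hat\tau\in J$. Call this value $E$, and put $\kappa=E/\Lambda$. Up to time $\hat\tau$ we then have

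$$
|\phi|\le E,\qquad |v-v^0|\le\kappa+o(1).
$$

The constants below do not depend on $\Lambda$ or $\eta$.

Consider an interval of the second kind and a time $\tau\in[\tau_b,\hat\tau]$. Along the reduced orbit, $\psi_a$ increases on $[\tau_s,0]$ and afterwards equals $\tau(a-m)-v_f$. Since $m$ decreases, $\psi_a^*-\psi_a=\tau(m-a)_+$ on that orbit. By (S5), the network therefore satisfies

$$
|R_i-\tau(m-a_i)_+|\le2\kappa+o(1). \tag{S10}
$$

Put $\ell=12\kappa/b_-$. We sort the lasers into three groups.

*Dark lasers.* If $a_i\le m(\tau)-3\kappa/\tau_b$, then $R_i\ge\kappa-o(1)$, so $x_i=o(1)$. For small $\eta$, every laser is dark when $\tau<\tau_b+2\ell$.

*Lit lasers.* Let $\tau\ge\tau_b+2\ell$ and $a_i\ge m(\tau-2\ell)$. Then $R_i(\tau-2\ell)\le2\kappa+o(1)$, and $b_i\ge b_-$ from that time on.

Suppose that $x_i<b_-/4$ throughout $[\tau-2\ell,\tau-\ell]$. For $E\le b_-/4$, (S6) gives $R_i'\le-b_-/2$ there. Then $R_i$ would fall by $6\kappa$, contradicting $R_i\ge-C\epsilon$.

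So $\xi_i$ visits a fixed compact set at least $\ell/\epsilon$ units of fast time before $\tau$. Lemma 3 gives

$$
|\xi_i-\xi_{b_i}|\le CE+o(1),\qquad x_i=b_i+h_{b_i}*\phi+O(E^2)+o(1). \tag{S11}
$$

*Remaining lasers.* These have $|a_i-m(\tau)|\le C\kappa$. They form a fraction at most $C\kappa+2d$ of the network, and their intensities are bounded.

On an interval of the first kind, every laser starts within $o(1)$ of $\xi_{b_i}$. Then (S11) holds for all lasers directly by Lemma 3.

In both cases, average over $i$ and replace the empirical distribution by $\mu$, at a cost $O(d)$. This gives

$$
X-X^0=\int_{a>m}h_{a+u^0}*\phi\;d\mu+O(\kappa+E^2)+o(1).
$$

Since $\phi=v-v^0+F(X)-F(X^0)$, we obtain

$$
\phi-K_\tau*\phi=O(\kappa+E^2)+o(1),\qquad K_\tau=F'(X^0)\int_{a>m}h_{a+u^0}\,d\mu . \tag{S12}
$$

The measure defining $K_\tau$ has mass $g\le g_0$. The kernel changes by $o(1)$ in $L^1$ over a window of fast length $L$. Lemma 4 at time $\hat\tau$ now gives

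$$
E\le C(E/\Lambda+E^2)+E/4+o(1).
$$

Choose $\Lambda\ge4C$, and then $\eta$ so small that $CE\le1/4$. As $E\ge\eta$, this is a contradiction far enough along the sequence.

Since $\eta$ can be arbitrarily small, $\phi=o(1)$. The other assertions follow from $v'=-u$, (S10) and (S11). ∎

#### 2. Through the fold

The collapse is a large excursion of $2N$ weakly damped variables. We control it through the concavity of $F$.

By Lemma 2, a subsequence of the functions $v$ converges uniformly to a Lipschitz function $\bar v$. Put $\bar u=-\bar v'$. Over any time interval, $\psi_a^*$ increases by at most $\int(\psi_a')_+$. So (S5) shows that, in the limit, the time average of $X$ is at most that of $\Phi(\bar u)$.

Average $u=v+F(X)$ over the same interval and apply Jensen's inequality. Pass to the limit, and then shrink the interval to a Lebesgue point. The result is

$$
W(\bar u):=\bar u-F(\Phi(\bar u))\le\bar v\qquad\text{almost everywhere}. \tag{S13}
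$$

For $u\ge-a_-$ we have $W(u)=u-F(\bar a+u)$, which has the strict minimum $v_f$ at $u_f$. Together with (H1), this gives $W>v_f$ on $[-a_+,\infty)\setminus\{u_f\}$. Two facts follow almost everywhere.

1. Where $\bar v<v_f$, we have $\bar u<-a_+$, so $\bar v'>0$.
2. Where $\bar v$ is close enough to $v_f$, either $\bar u<-a_+$ or $\bar u>u_f/2$.

By the first fact, $\bar v\ge v_f$ at all times. In particular, the stopping level $v_f-1$ is never reached.

Lemma 5 and continuity give $\bar v=v^0$ on $[\tau_s,0]$. Choose $\theta_0>0$ so small that the second fact applies, and $\bar v<-a_+$, on $[0,\theta_0]$. Let $R_+=\psi_{a_+}^*-\psi_{a_+}$, computed from $\bar v$. Since $\psi_a^*-\psi_a$ is nonincreasing in $a$, we have $R_i\ge R_+-o(1)$ for all $i$.

Suppose that $R_+$ vanished on an interval $[0,\theta]$. Then $a_++\bar u\ge0$ there, so $\bar u>u_f/2$ by the second fact. This would force $\bar v<v_f$. Hence $R_+$ is positive at arbitrarily small positive times.

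Wherever $R_+>0$, all $x_i$ tend to zero locally uniformly, so $\bar u=\bar v$. Then $R_+'=-(a_++\bar v)>0$. Once positive, $R_+$ therefore stays positive up to $\theta_0$.

We conclude that $R_+>0$ on $(0,\theta_0]$. On this interval $\bar v=v_fe^{-\tau}=v^0$, and $X\to0$ locally uniformly. The limit does not depend on the subsequence.

Lemma 5 thus applies to intervals of the second kind, with $\tau_b$ arbitrarily small. Near $\tau_*$ we have $u\ge u_f/2$. The solution therefore crosses $v=v^0(\tau_*)$ transversally at time $\tau_*+o(1)$, within $o(1)$ of the center of $B_r$. This crossing defines the return map $\Pi$.

### G. Stability of the cycle

The variational equations of (S1) are

$$
\delta\dot\xi_i=A_i(t)\,\delta\xi_i+\binom0\gamma\delta u,\qquad \delta\dot v=-\epsilon\,\delta u,\qquad \delta u=\delta v+F'(X)\langle x_i\,\delta q_i\rangle,
$$

where

$$
A_i=\begin{pmatrix}0&1\\-\gamma x_i(1+p_i)&-\gamma(1+x_i)\end{pmatrix}.
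$$

By Lemma 2, tangent vectors grow at most like $e^{C_1t}$, with $C_1$ independent of $N$. We use this crude bound only near the collapse.

#### 1. Slow growth

Let $J$ be as in Lemma 5, and measure $t$ from its left end. We claim that for each small $\sigma>0$, tangent vectors grow on $J$ by a factor at most $C_\sigma e^{\sigma t}$.

First consider the propagator $\Psi_i(t,s)$ of $A_i$ alone. While $x_i\le\chi$, the matrix $A_i$ is within $O(\chi)$ of a constant matrix with eigenvalues $0$ and $-\gamma$. Choose $\chi$ so that the growth rate is then at most $\sigma/2$.

When $x_i$ first reaches $\chi$, we have $R_i=o(1)$ and hence $a_i\ge m-o(1)$. From then on $b_i\ge b_-/2$. By Lemma 3, after a further time bounded in terms of $\chi$, the laser stays close to $\xi_{b_i}$. There $A_i$ is close to the slowly varying stable matrix $A_{b_i}$, and $\Psi_i$ decays exponentially. Altogether,

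$$
\|\Psi_i(t,s)\|\le C_\sigma e^{\sigma(t-s)/2}\qquad(s\le t).
$$

Take an initial tangent vector of norm one. Put $\phi=e^{-\sigma t}\delta u$ on $J$, extend it by zero to earlier times, and let $S=\sup_J|\phi|$. Then

$$
|\delta\xi_i|\le C_\sigma(1+S)e^{\sigma t},\qquad |\delta v|\le(1+\epsilon S/\sigma)e^{\sigma t}. \tag{S14}
$$

Dark lasers contribute $o(1)(1+S)e^{\sigma t}$ to $\delta u$. Lasers within $\theta$ of the front contribute at most $C_\sigma(\theta+d)(1+S)e^{\sigma t}$, and $\theta$ is arbitrary.

For a lit laser, $A_i(s)-A_{b_i(\epsilon t)}$ is bounded, and it is $o(1)$ for bounded $t-s$. Variation of constants and (S14) give

$$
x_i\,\delta q_i=h_{b_i}*\delta u+O(e^{-ct})+o(1)(1+S)e^{\sigma t}.
$$

The kernel $e^{-\sigma s}K_\tau(s)$ differs from $K_\tau$ by $O(|\sigma|)$ in $L^1$. Averaging over the lasers therefore yields

$$
|\phi-K_\tau*\phi|\le C+(C|\sigma|+o(1))\,S,
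$$

with $C$ independent of $\sigma$. For small $\sigma$, Lemma 4 gives $S\le C+S/2$. Together with (S14), this proves the claim.

#### 2. Contraction

Fix $\tau_3\in(\tau_2,\tau_*)$. At time $\tau_3$, project the tangent vector along the flow onto $\delta v=0$. This costs a factor at most $C/\epsilon$.

From there on, use $v$ as the independent variable. Written again in terms of $t$, the variational equations become

$$
\delta\dot\xi_i=A_i\,\delta\xi_i+\left[\binom0\gamma-\frac{\dot\xi_i}{u}\right]\delta u,\qquad \delta u=F'(X)\langle x_i\,\delta q_i\rangle .
$$

All lasers are now lit. Hence $\dot\xi_i/u=o(1)$ and $\|\Psi_i(t,s)\|\le Ce^{-c(t-s)}$.

The preceding argument then applies with $\delta v=0$ and a small negative exponent $\sigma=-c_1$. Indeed, the first bound in (S14) still holds, and the extra term in $\dot\xi_i/u$ contributes only $o(1)S$. Tangent vectors therefore decay like $Ce^{-c_1t}$ until the return.

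Combine slow growth on $[\tau_s,-\theta]$ and $[\theta,\tau_3]$, the crude bound on $[-\theta,\theta]$, and this contraction. We get

$$
\|D\Pi\|\le\frac{C_{\sigma,\theta}}{\epsilon}\exp\frac{\sigma T+2C_1\theta-c_1(\tau_*-\tau_3)+o(1)}{\epsilon}.
$$

The constants $C_1$ and $c_1$ do not depend on $\theta$ or $\sigma$. Taking first $\theta$ and then $\sigma$ small gives $\|D\Pi\|\le e^{-c/\epsilon}$, with $c=c_1(\tau_*-\tau_3)/2$.

#### 3. Proof of the theorem

The estimates above hold eventually along every sequence with $\epsilon,d,r\to0$. Hence there are $\epsilon_0,d_0,r_0$ such that $\Pi$ is defined on $B_{r_0}$ and satisfies $\|D\Pi\|\le e^{-c/\epsilon}$ whenever $\epsilon\le\epsilon_0$ and $d\le d_0$. Otherwise the counterexamples would form such a sequence.

The box $B_{r_0}$ is convex in the coordinates $\xi_i$, and $\Pi$ moves its center by $o(1)$. After decreasing $\epsilon_0$ and $d_0$, the map $\Pi$ is a contraction of $B_{r_0}$ into itself. This proves (a).

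The image $\Pi(B_{r_0})$ lies within $o(1)$ of the center. Section F therefore applies to the periodic orbit and to every return after the first. With (S10), this proves (b).

For (c), start at $\tau=0$ with $v=v_0$. Lemma 2 and (S13) remain valid, with stopping level $v_0-1$ and constants depending on $C_0$. Since $v_0<v_f$, the first fact in Sec. F.2 gives $\bar u<-a_+$ for a short time. So $R_+>0$ and the network is dark, whatever the initial states of the lasers.

Lemma 5 then applies to the reduced orbit issued from $v_0$. It brings the network within $o(1)$ of the stable branch with all lasers ON. Section F applies from any point of that branch, so the solution enters $B_{r_0}$ after the next collapse. ∎

### H. Small deviation approximation

As $z\to0$, on $[-a_+,-a_-]$ we have

$$
W(u)\ge-a_+-F(\bar a-a_-)\to-\bar a>v_f .
$$

Also $a_-\tau_1-D\to\bar a\tau_0-D=b_0>0$. So (H1) and (H2) hold for small $z$, and by (S4) the gain stays uniformly below 1 during the cascade.

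Use $m$ as the independent variable, so that $d\tau/dm=-\tau/(m+u)$. For $m\in[a_-,a_+]$,

$$
\tau=\tau_0+O(z),\qquad m+u=b(\rho(m))+O(z).
$$

The singular cycle of the average laser satisfies the same relations with $\rho(m)$ replaced by $\mathbf 1_{m<\bar a}$. The two orbits coincide for $m\ge a_+$. The times at which they reach $m=a_-$ therefore differ by

$$
\tau_0\int_{a_-}^{a_+}\left[\frac1{b(\rho(m))}-\frac1{b(\mathbf 1_{m<\bar a})}\right]dm+O(z^2)=-z\tau_0\int_0^1Q\,\frac{b'}{b^2}\,d\rho+O(z^2).
$$

The equality follows by writing the bracket as an integral of $(1/b)'$ and exchanging the integrals.

Afterwards both orbits obey the same equation. Each has period

$$
\tau_2+\int_{v_f}^{v_f+a_-\tau_2}\frac{dv}{U(v,0)},
$$

where $\tau_2$ is its own arrival time at $m=a_-$. The derivative of this expression with respect to $\tau_2$ is $b(1)/(b(1)-\bar a)+O(z)$, and $b(1)-\bar a>u_f>0$. This gives (4).

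Finally, put $X=\rho\,b(\rho)$, which increases with $\rho$. Then

$$
\frac{b'}{b^2}=\frac{F'(X)}{b_0+F(X)-XF'(X)} .
$$

The numerator decreases with $X$, and the denominator is positive and increases. So $b'/b^2$ is strictly decreasing in $\rho$. The quantile $Q$ is nonincreasing and nonconstant, with zero integral. Chebyshev's integral inequality gives $\int_0^1Q\,b'/b^2\,d\rho>0$, which proves Proposition 2. ∎

### I. Summary

Three properties of (1) make the reduction uniform in $N$. The identity (S6) compresses the memory of the dark lasers into the front $m$. The common sign in (S2) keeps every ON population stable while its loop gain is below one. The concavity of $F$, through (S13), forces the collapse at the fold for every value of $\gamma$.
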